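\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\kk}{\Bbbk}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\Xt}{X_{\mathrm{tree}}}
\newcommand{\Xl}{X_{\mathrm{lev}}}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Frob}{Frob}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Gr\"obner bases for PROPs and properads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Diamond Lemma and the Buchberger algorithm of Dotsenko and Khoroshkin from operads to arbitrary PROPs and properads over any field. Our monomials are directed graphs in which some of the vertices are linearly ordered. We construct well-orderings of these monomials, finitely many in each biarity, that form a system closed under all compositions. As an application, we obtain a finite Gr\"obner basis, valid in all genera, for the PROP of commutative Frobenius algebras. We also prove that, without an order on vertices, the shuffle conventions for operads and for their mirror images cannot be extended together to properads.
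\end{abstract}
\maketitle

\section{Introduction}

\subsection{Description of results}
Gr\"obner bases \cite{Buch,Bergman} turn questions about generators and relations into combinatorics of monomials. Dotsenko and Khoroshkin \cite{DK} developed them for symmetric operads without constants. Their main result, the operadic Diamond Lemma, rests on a well-ordering of trees that is preserved by every composition once the leaves are suitably renumbered. In \cite[Sect.~5]{DK} they left open whether properads and PROPs have a similar theory. Their method has since been extended to coloured operads \cite{KK} and to dioperads \cite{Kh}, where the graphs are still trees; the absence of a general computational theory in higher genus is pointed out in~\cite{Kh}. This paper supplies such a theory.

For general graphs, several confluence criteria are known. The closest to our setting are Hellstr\"om's Diamond Lemmas for linear PROPs~\cite{Hel}; see also \cite{BGKSZ} for string diagrams and \cite{BS} for linear monoidal categories. These criteria start from a rewriting system together with a partial order, or another proof of termination. They do not provide an ordering that selects a leading term in every relation, and so they do not attach a Gr\"obner basis to every ideal. An ordering preserved by all compositions cannot even orient commutativity, whose two terms are exchanged by a transposition. Moreover, the remedy used in \cite{DK} depends on labelled leaves, and a graph of higher genus may have too few of them to make it rigid.

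Our approach is to give up part of the interchange law. We put a linear order on the vertices that do not have exactly one output and at least one input, and on any further types of vertices we wish. The interchange law then becomes a set of quadratic relations. Treating interchange as a rewriting rule is familiar from the work of Forest and Mimram~\cite{FM} on planar diagrams. What is new here is that it can be combined with the shuffle idea of \cite{DK} to give total orderings in the presence of permutations. We prove the following, with no restriction on the field, the genus, the relations, or the numbers of inputs and outputs of the generators.
\begin{itemize}
\item There are explicit well-orderings of the monomials, finitely many in each biarity, which form a system closed under all compositions. If all vertices are ordered, one ordering per biarity suffices, up to renumbering (Theorem~\ref{orders}).
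\item The Diamond Lemma holds for every PROP and every properad (Theorem~\ref{diamond}). In particular, it covers operads with constants. For operads without constants it specialises to the Diamond Lemma of~\cite{DK}.
\item For every finite presentation, an analogue of Buchberger's algorithm produces a Gr\"obner basis. Its output is finite whenever a finite Gr\"obner basis exists (Theorem~\ref{buchberger}).
\end{itemize}

The theory differs from the operadic one in two respects. First, the monomials are not just graphs. One would prefer a single ordering of graphs that extends the conventions of \cite{DK} both for operations and for cooperations; we prove that no such ordering exists (Theorem~\ref{nogo}). Second, two relations have finitely many $S$-polynomials in each weight, but possibly infinitely many altogether. Infinite families of critical pairs are a known feature of diagram rewriting~\cite{Lafont}. For fully ordered monomials we identify their only source (Proposition~\ref{finite}) and show that they do occur.

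\subsection{Outline of the paper}
Section~\ref{graphs} introduces monomials and contexts. In Section~\ref{grobner} we construct the orderings and prove the Diamond Lemma. Section~\ref{examples} treats free PROPs, Frobenius algebras, and an infinite family of $S$-polynomials. The impossibility theorem is proved in Section~\ref{nolevels}, and Section~\ref{further} lists the questions that remain open.

\section{Graphs, levels and contexts}\label{graphs}

We work over an arbitrary field~$\kk$. Let $X$ be a set of generators, each with a finite, possibly zero, number of inputs and of outputs. For finite sets $I$ and $O$, a \emph{graph} of \emph{biarity} $(I,O)$ is a finite directed graph without directed cycles, with the following data. Its vertices are labelled by elements of $X$, and the inputs and the outputs of each vertex are numbered. Its own inputs and outputs, or \emph{legs}, are labelled bijectively by $I$ and~$O$. We call edges \emph{wires}, and we allow \emph{free wires}, which join an input directly to an output. Graphs are taken up to isomorphism. The \emph{weight} of a graph is its number of vertices.

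We use the standard description of free objects \cite{Hel,Val}. Graphs form a basis of the free PROP on $X$, and connected graphs form a basis of the free properad. The ideal generated by a set $R$ is spanned by the results of substituting an element of $R$ for a vertex of a graph. Every PROP and every properad has a presentation of this kind, symmetries of generators being relations of weight one.

If $R$ consists of combinations of connected graphs, then every element of the spanning set just described involves either only connected graphs or only disconnected ones. So the properad with relations $R$ is the direct summand of the PROP with relations $R$ spanned by connected graphs. It is therefore enough to treat PROPs.

Fix a partition $X=\Xt\sqcup\Xl$ such that every element of $\Xt$ has exactly one output and at least one input. The choice $\Xt=\varnothing$ is always possible. Vertices labelled by $\Xt$ and by $\Xl$ are called \emph{tree vertices} and \emph{level vertices}, respectively.

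\begin{definition}
A \emph{monomial} is a graph with a linear order on its level vertices, such that $v$ precedes $w$ whenever there is a directed path from $v$ to~$w$. We write $\calL(I,O)$ for the vector space whose basis is the set of monomials of biarity $(I,O)$.
\end{definition}

\begin{definition}
A \emph{context} is a monomial with one additional level vertex $\square$, the \emph{hole}, whose inputs and outputs are labelled by finite sets $I'$ and~$O'$. For a context $C$ and a monomial $\alpha$ of biarity $(I',O')$, the monomial $C[\alpha]$ is obtained by substituting $\alpha$ for the hole. The level vertices of $\alpha$, in their order, take the place of $\square$ in the linear order. An \emph{ideal} of $\calL$ is a family of subspaces stable under the linear extensions of all the maps $\alpha\mapsto C[\alpha]$.
\end{definition}

Contexts can be composed, and contexts $D[-,-]$ with two holes are defined in the same way. A context with no free wires and no vertices besides the hole is a \emph{relabelling} of legs.

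For $x,y\in\Xl$, the \emph{interchange relation} $e_{x,y}$ is the difference of the two monomials obtained by ordering the vertices of the graph $x\otimes y$.

\begin{proposition}\label{lift}
Let $\calP$ be the PROP with generators $X$ and relations~$R$. Lift each element of $R$ to $\calL$ by ordering the level vertices of its graphs, and let $\calM$ be the ideal generated by these lifts and the interchange relations. Then $\calL/\calM\simeq\calP$.
\end{proposition}

\begin{proof}
Forgetting the order is a surjection from $\calL$ to the free PROP, and it commutes with substitution. Any two linear extensions of a finite poset are connected by transpositions of adjacent incomparable elements. If two adjacent level vertices are incomparable, merging them into a hole produces a context $C$, and their transposition changes the monomial by $\pm C[e_{x,y}]$. So the kernel is the ideal generated by the interchange relations. Finally, every graph with a hole underlies a context, so the image of $\calM$ is the ideal generated by~$R$.
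\end{proof}

\begin{remark}\label{operadic}
If $\Xl=\varnothing$, one may restrict all monomials, contexts and holes to those with exactly one output. Then $\calL$ is the free symmetric operad on~$X$, and its monomials are the tree monomials of~\cite{DK}. We call this the \emph{operadic setting}. Sections \ref{reductions}--\ref{algorithm} apply to it without change.
\end{remark}

\section{Gr\"obner bases}\label{grobner}

\subsection{Admissible orderings}

\begin{definition}
An \emph{admissible system} assigns to each biarity a finite nonempty set of well-orderings of its monomials, called \emph{markings}, with the following property. For every context $C$ and every marking $\prec$ of its biarity, there is a marking $\prec_C$ of the biarity of the hole such that
$$
\alpha\prec_C\beta\quad\Longrightarrow\quad C[\alpha]\prec C[\beta].
$$
The system is \emph{strict} if any two markings of the same biarity differ by a relabelling of legs.
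\end{definition}

It follows that contexts act injectively, that $\prec_C$ is unique, and that $\prec_{C\circ C'}=(\prec_C)_{C'}$.

A strict system amounts to one ordering for each pair of numbers of inputs and outputs, such that every context becomes increasing after the legs of its hole are renumbered. The increasing contexts play the part of shuffle compositions. In the operadic setting, the translates of an admissible well-ordering of \cite{DK} by the symmetric groups form a strict system.

\subsection{Depth-first and breadth-first orderings}\label{construction}
We define two systems at once, labelled DF and BF. Inside trees, both use a variant of the forest-lexicographic ordering of~\cite{DK}.

Let $v_1,\ldots,v_N$ be the level vertices of a monomial, in their order. Removing them leaves a forest. Its \emph{leaves} are the inputs of the monomial and the outputs of the~$v_k$. Its roots are the inputs of the $v_k$ and the outputs of the monomial. Each root carries a planar tree with at least one leaf; this tree may be trivial, that is, a single wire. The trees at the inputs of $v_k$ are its \emph{arguments}, and the others are the \emph{output trees}.

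At step $1$, the \emph{active} leaves are the inputs of the monomial. To pass from step $k$ to step $k+1$, we delete the leaves of the arguments of $v_k$, which are all active, and add the outputs of~$v_k$. A linear order on $I$ induces a linear order on the active leaves at every step, by the following rule. The outputs of $v_k$ are inserted consecutively, in their own order,
\begin{itemize}
\item[(DF)] in the place of the smallest leaf of the first argument of $v_k$, or in front of all active leaves if $v_k$ has no arguments;
\item[(BF)] in front of all active leaves.
\end{itemize}
The relative order of two leaves never changes while both are active.

The \emph{profile} of a family of trees is the pair consisting of its set of leaves and its number of vertices. To compare profiles, we first compare the sets: $A<B$ if the smallest element of the symmetric difference lies in $A$ (DF), respectively in $B$ (BF). For equal sets we compare the numbers.

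Fix a well-ordering of~$X$. To compare two trees, we compare their profiles. If the profiles are equal and the trees are nontrivial, we compare the labels of their roots and then, recursively, their subtrees from left to right.

A \emph{test} on the output trees of two monomials is one of the following comparisons:
\begin{itemize}
\item $\lambda_Q$, for $\varnothing\ne Q\subset O$, compares the profiles of the families of output trees indexed by~$Q$;
\item $\tau_o$, for $o\in O$, compares the output trees at~$o$.
\end{itemize}
A \emph{schedule} is a finite sequence of tests containing every~$\tau_o$.

Given a linear order on $I$ and a schedule, we compare two monomials as follows. The first inequality found decides.
\begin{enumerate}
\item Compare the multisets of vertex labels, first by cardinality and then lexicographically, starting from the largest labels.
\item For $k=1,\ldots,N$, compare the $k$th level vertices. First compare the profiles of their \emph{keys}, then their labels, and then their arguments one by one. The key is the first argument (DF; the empty family if there is none), respectively the family of all arguments (BF).
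\item Apply the tests of the schedule.
\end{enumerate}
As long as no inequality has been found, the two monomials have the same ordered set of active leaves, so the next comparison makes sense.

\begin{theorem}\label{orders}
For every set of generators $X=\Xt\sqcup\Xl$, the DF orderings form an admissible system, and so do the BF orderings. If $\Xt=\varnothing$, the DF orderings whose schedules contain only the tests $\tau_o$ form a strict admissible system.
\end{theorem}

\begin{proof}
Each ordering is lexicographic, and two monomials that tie in all comparisons are equal. Step (1) uses a well-ordering of multisets, and only finitely many monomials of a given biarity share a multiset. So we have well-orderings. Deleting repeated tests from a schedule does not change the ordering, so there are finitely many of them in each biarity.

We first examine grafting. Suppose that a tree $b(\ell)$ is assigned to each element $\ell$ of an ordered set of leaves, that these trees have disjoint sets of leaves in another ordered set, and that
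\begin{equation}\label{increasing}
\text{the smallest leaf of $b(\ell)$ increases with $\ell$.}
\end{equation}
Let $t^b$ be the result of grafting $b(\ell)$ on each leaf $\ell$ of~$t$. If two families have different sets of leaves, let $\ell$ be the smallest element of the symmetric difference. After grafting, the smallest element of the symmetric difference is the smallest leaf of $b(\ell)$, and it lies on the same side as~$\ell$. If the sets of leaves are equal, grafting adds the same number of vertices to both families. Hence $t\mapsto t^b$ preserves the outcome of every comparison of profiles and, by induction, of every comparison of trees.

Now let $C$ be a context whose hole is its $p$th level vertex, and fix an order on the inputs of $C$ and a schedule~$s$. Let $b(i)$, for $i\in I'$, be the arguments of the hole. Order $I'$ by the smallest leaves of the $b(i)$ at step~$p$.

For a monomial $\alpha$ in the hole, let $b(\ell)$ be the trivial tree whenever $\ell$ is an output of a level vertex of~$\alpha$. If $t$ is an argument of the $k$th level vertex of $\alpha$, the corresponding argument in $C[\alpha]$ is~$t^b$. Moreover, \eqref{increasing} holds for the active leaves of $\alpha$ at step $k$, with respect to the order of $C[\alpha]$ at step $p+k-1$. For $k=1$ this is our choice of the order on~$I'$. It persists because outputs are inserted in corresponding places: if $\ell$ is the smallest leaf of $t$, then the smallest leaf of $t^b$ is that of~$b(\ell)$.

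Let us compare $C[\alpha]$ with $C[\beta]$. Step (1) has the same outcome as for $\alpha$ and~$\beta$. If that is a tie, the first $p-1$ level vertices tie as well, since they and their arguments belong to~$C$. By the preceding two paragraphs, the level vertices of $\alpha$ and $\beta$ then give the same outcomes inside $C$ as on their own.

Suppose that these are also ties. Every remaining comparison concerns a tree of $C$, or a family of such trees, in which the leaves that are outputs of the hole have been replaced by the output trees of $\alpha$, respectively $\beta$, with the $b(\ell)$ grafted on. Unfold the recursive comparison of trees until it reaches the leaves of the trees of~$C$. Provided that all earlier comparisons were ties, each step is of one of the following kinds.
\begin{itemize}
\item It compares the profiles of a family. Let $Q$ be the set of outputs of the hole among its leaves. The other leaves, and the vertices that come from $C$, are common to both sides. So the outcome is that of $\lambda_Q$ for $\alpha$ and $\beta$, or a tie if $Q=\varnothing$.
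\item It compares the labels of a vertex of $C$, or two copies of a leaf that is not an output of the hole. This is a tie.
\item It compares the trees grafted at an output $o$ of the hole. The outcome is that of $\tau_o$ for $\alpha$ and~$\beta$.
\end{itemize}
We obtain a sequence of tests $s'$ that depends only on $C$ and~$s$. Each output $o$ of the hole is a leaf of an argument of a later level vertex or of an output tree of $C$, and all these trees are compared. So $s'$ contains every $\tau_o$ and is a schedule. Thus $C[\alpha]$ and $C[\beta]$ compare exactly as $\alpha$ and $\beta$ do for the chosen order on $I'$ and the schedule~$s'$.

Finally, let $\Xt=\varnothing$ and consider DF. All trees are trivial, a key has at most one leaf, and $\lambda_{\{o\}}=\tau_o$. If $s$ contains only tests $\tau_o$, then so does~$s'$. After deleting repetitions, such a schedule is a linear order on~$O$. So these markings are given by pairs of linear orders on $I$ and $O$, and any two differ by a relabelling.
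\end{proof}

\begin{remark}\label{shuffle}
In the strict system, the marking of a hole is easy to read off. Its inputs are ordered as active leaves. Its outputs are taken in their \emph{order of use}: first those that enter vertices, ordered by the vertex and then by the number of the input, and after them those that are outputs of the context, in the given order.
\end{remark}

\subsection{Reductions and $S$-polynomials}\label{reductions}
Fix an admissible system. A \emph{marked element} is a nonzero $f\in\calL(I,O)$ together with a marking of $(I,O)$. Its \emph{leading term} $\lt(f)$ is its largest monomial. If $g$ is marked by $\prec_C$, then $C[g]$, marked by $\prec$, is called a \emph{multiple} of~$g$. We have $\lt(C[g])=C[\lt(g)]$, and a multiple of a multiple is a multiple. With respect to a marking $\prec$, a monomial is \emph{divisible} by $\lt(g)$ if it is the leading term of a multiple of $g$ marked by~$\prec$.

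Let $\calG$ be a set of marked elements with leading coefficient~$1$. From now on, a multiple means a multiple of an element of~$\calG$. A \emph{reduction} of a marked element $f$ cancels $\lt(f)$ by subtracting a scalar times a multiple with the same marking and the same leading term. Every sequence of reductions is finite. We say that $f$ \emph{reduces to zero} if some such sequence ends with~$0$; by convention, $0$ reduces to zero. In that case $f$ has an \emph{admissible representation}, that is, it is a linear combination of multiples, marked in the same way as $f$, whose leading terms do not exceed~$\lt(f)$.

\begin{definition}
A \emph{critical pair} of $g_1,g_2\in\calG$ is a pair $(h_1,h_2)$ of multiples of $g_1$ and $g_2$ with the same marking and the same leading term~$\gamma$. Its \emph{$S$-polynomial} is $h_1-h_2$, and its weight is that of~$\gamma$.
\begin{itemize}
\item The pair is \emph{minimal} if it is not the image of a critical pair of $g_1,g_2$ under a context other than a relabelling. Here the image of a pair marked by $\prec_C$ under $C$ is marked by~$\prec$.
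\item The pair is \emph{independent} if there is a context $D$ with two holes such that
$$h_1=D[g_1,\lt(g_2)],\qquad h_2=D[\lt(g_1),g_2],$$
and $D[\alpha,\beta]\prec\gamma$ for all non-leading monomials $\alpha$ of $g_1$ and $\beta$ of~$g_2$.
\item The pair is \emph{essential} if it is minimal and not independent.
\end{itemize}
\end{definition}

\begin{proposition}\label{minimal}
Every critical pair is the image of a minimal one. If $X$ is finite, then two elements of $\calG$ have finitely many minimal critical pairs of each weight, up to relabelling.
\end{proposition}

\begin{proof}
A context other than a relabelling either increases the weight, or preserves the weight and increases the number of inputs. The first claim follows by induction.

Write $h_i=C_i[g_i]$. A free wire of $\gamma$ that is free in both $C_1$ and $C_2$ can be removed from both, and then the pair is not minimal. Any other free wire of $\gamma$ contains a free wire of $\lt(g_1)$ or of~$\lt(g_2)$. So the leading term of a minimal pair of given weight has a bounded number of legs. This leaves finitely many contexts and markings.
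\end{proof}

\subsection{Gr\"obner bases}

\begin{definition}
Let $\calM$ be an ideal containing the elements of~$\calG$. The set $\calG$ is a \emph{Gr\"obner basis} of $\calM$ if the leading term of every marked element of $\calM$ is divisible by the leading term of an element of~$\calG$. With respect to a marking, a monomial is \emph{normal} if it is divisible by no $\lt(g)$ with $g\in\calG$.
\end{definition}

\begin{proposition}\label{basis}
For every marking, the normal monomials span the corresponding component of $\calL/\calM$. They are linearly independent there for all markings if and only if $\calG$ is a Gr\"obner basis.
\end{proposition}

\begin{proof}
Modulo $\calM$, a monomial that is not normal is a combination of smaller ones. By induction, every monomial is congruent to a combination of normal monomials not exceeding it. So if some $f\in\calM$ has a normal leading term, rewriting its other terms gives a nontrivial relation between normal monomials. Conversely, such a relation is an element of $\calM$ with a normal leading term.
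\end{proof}

Together with Proposition~\ref{lift}, a Gr\"obner basis thus gives a basis of the PROP~$\calP$. If the relations are connected, the connected normal monomials form a basis of the properad.

\subsection{Diamond Lemma}

\begin{theorem}\label{diamond}
Let $\calM$ be the ideal generated by the elements of $\calG$. The following are equivalent:
\begin{itemize}
\item[(i)] $\calG$ is a Gr\"obner basis of $\calM$;
\item[(ii)] every marked element of $\calM$ reduces to zero;
\item[(iii)] every element of $\calG$ reduces to zero under every marking of its biarity, and the $S$-polynomial of every essential critical pair reduces to zero;
\item[(iv)] every marked element of $\calM$ has an admissible representation.
\end{itemize}
\end{theorem}

\begin{proof}
Reductions stay in $\calM$ and lower the leading term, so (i) implies (ii). Condition (iii) is a special case of (ii). In an admissible representation of $f$, some multiple has leading term $\lt(f)$, so (iv) implies~(i). It remains to deduce (iv) from (iii). For a marking $\prec$ and a monomial $\gamma$, let $\calM_{\prec\gamma}$ be the span of the multiples marked by $\prec$ whose leading terms are smaller than~$\gamma$.

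First, let $g\in\calG$, let $C$ be any context with a hole of the biarity of~$g$, and let $\prec$ be any marking of the biarity of~$C$. The element $C[g]$ need not be a multiple of $g$, since $\prec_C$ need not be the marking of~$g$. However, by (iii), $g$ has an admissible representation with respect to~$\prec_C$. Applying $C$, we find that
\begin{equation}\label{remark}
C[g]\text{ has an admissible representation with respect to }\prec.
\end{equation}
In particular, $\calM$ is spanned by multiples, whichever marking we use.

Next, we claim that every critical pair with leading term $\gamma$ satisfies
\begin{equation}\label{pair}
h_1-h_2\in\calM_{\prec\gamma}.
\end{equation}
This property is preserved by taking images, so by Proposition~\ref{minimal} we may assume that the pair is minimal. If it is essential, then $h_1-h_2$ reduces to zero and all its monomials are smaller than $\gamma$, which gives~\eqref{pair}. If it is independent, put $r_i=g_i-\lt(g_i)$. Then
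$$
h_1-h_2=D[r_1,g_2]-D[g_1,r_2].
$$
The right-hand side is a combination of elements $D[\alpha,g_2]$ and $D[g_1,\beta]$, where $\alpha$ and $\beta$ are non-leading monomials of $g_1$ and~$g_2$. All their monomials are smaller than~$\gamma$. Indeed, $D[\alpha,\lt(g_2)]$ and $D[\lt(g_1),\beta]$ are non-leading monomials of $h_1$ and $h_2$, and $D[\alpha,\beta]\prec\gamma$ by independence. By \eqref{remark}, these elements lie in $\calM_{\prec\gamma}$. This proves~\eqref{pair}.

Finally, let $f\in\calM$ be marked by~$\prec$. Write $f=\sum_jc_jh_j$ as a combination of multiples, with $\gamma=\max_j\lt(h_j)$ as small as possible. Suppose that $\lt(f)\prec\gamma$, and let $h_1,\ldots,h_m$ be the multiples with leading term~$\gamma$. Then $c_1+\cdots+c_m=0$, so
$$
\sum_{j\le m}c_jh_j=\sum_{j\le m}c_j(h_j-h_1)\in\calM_{\prec\gamma}
$$
by~\eqref{pair}. Hence $f\in\calM_{\prec\gamma}$, contrary to the choice of~$\gamma$. So the representation is admissible.
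\end{proof}

\begin{remark}
Consider the operadic setting with an admissible well-ordering of~\cite{DK}. The marking of a hole depends only on the smallest leaves above its inputs, and these do not change when a disjoint subtree is replaced. So if the two divisors of $\gamma$ have no common vertex, then $D[\alpha,\beta]\prec D[\lt(g_1),\beta]\prec\gamma$, and the pair is independent. The essential pairs therefore come from the small common multiples of~\cite{DK}. The first half of (iii) corresponds to closing the relations under the symmetric groups. Thus Theorem~\ref{diamond} specialises to \cite[Theorem~1]{DK} for the symmetric operad $\calL/\calM$.
\end{remark}

\subsection{Buchberger's algorithm}\label{algorithm}
Let $X$ be finite, and let $\calM$ be given by finitely many generators. By Proposition~\ref{lift}, this covers every finitely presented PROP or properad. To \emph{adjoin} a nonzero element to $\calG$ means to add it, suitably scaled, with each of the markings of its biarity. We begin by adjoining the nonzero generators of $\calM$ to the empty set. For $n=1,2,\ldots$, stage $n$ runs as follows.
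\begin{itemize}
\item[(i)] List, up to relabelling, the minimal critical pairs of $\calG$ of weight at most~$n$.
\item[(ii)] Reduce each of their $S$-polynomials as far as possible, and adjoin the result if it is nonzero.
\end{itemize}
By Proposition~\ref{minimal}, each stage is finite. For the orderings of Section~\ref{construction}, it can be carried out effectively whenever arithmetic in $\kk$ can.

\begin{theorem}\label{buchberger}
The union of the sets obtained at all stages is a Gr\"obner basis of~$\calM$. If $\calM$ has a finite Gr\"obner basis, this union is finite.
\end{theorem}

\begin{proof}
The union contains each of its elements with all markings. Every essential pair is treated at some stage, after which its $S$-polynomial reduces to zero. So condition (iii) of Theorem~\ref{diamond} holds.

If $\calM$ has a finite Gr\"obner basis, each of its leading terms is divisible by a leading term found at some finite stage. From some stage on, the current set is therefore a Gr\"obner basis, and nothing more is adjoined.
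\end{proof}

\subsection{A finite criterion}
Let $X$ be finite and $\Xt=\varnothing$, and use any of the systems of Theorem~\ref{orders}. Call a marked element \emph{twisted} if one of its non-leading monomials is obtained from its leading term by permuting the outputs.

\begin{proposition}\label{finite}
Suppose that $g_1,g_2\in\calG$ are not twisted, and that their leading terms have positive weights $w_1,w_2$. Then their essential pairs have weight less than $w_1+w_2$. In particular, for a finite set of such elements, condition \textup{(iii)} of Theorem~\ref{diamond} consists of finitely many reductions.
\end{proposition}

\begin{proof}
Let $h_i=C_i[g_i]$ be a minimal pair. The vertices of $\lt(g_i)$ form an interval $J_i$ among the vertices of~$\gamma$. If the intervals meet, their union is an interval~$J$. Cut all active wires just before and just after~$J$. Both $C_1$ and $C_2$ factor through the context formed by the vertices outside~$J$. By minimality, $J$ contains all vertices, so the weight is less than $w_1+w_2$.

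Otherwise we may assume that $J_1$ precedes~$J_2$. Cut all active wires at a step between them. The part of $C_1$ before the cut and the part of $C_2$ after it form a context $D$ with $h_1=D[g_1,\lt(g_2)]$ and $h_2=D[\lt(g_1),g_2]$. Let $\alpha$ and $\beta$ be non-leading monomials of $g_1$ and~$g_2$. If either has a smaller multiset of labels than the corresponding leading term, then $D[\alpha,\beta]\prec\gamma$ by step~(1).

If neither does, then $\alpha$ and $\lt(g_1)$ are distinguished in step (2), because two monomials that tie in steps (1) and (2) differ by a permutation of outputs. By the proof of Theorem~\ref{orders}, the inequality $D[\alpha,\lt(g_2)]\prec\gamma$ is then decided at a vertex of~$J_1$. That comparison does not involve later vertices, so $D[\alpha,\beta]\prec\gamma$. Hence the pair is independent. The last claim follows from Proposition~\ref{minimal}.
\end{proof}

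\section{Examples}\label{examples}

\subsection{Free PROPs}
The breadth-first orderings sort the level vertices in the manner of Coffman and Graham~\cite{CG}.

\begin{proposition}
Suppose that every generator has at least one input. For the BF system, the interchange relations, taken with all markings, form a Gr\"obner basis of the ideal that defines the free PROP.
\end{proposition}

\begin{proof}
In the BF system all leaves of a monomial are ordered at once: outputs of later vertices precede outputs of earlier ones, and the inputs come last. Let $\kappa(v)$ be the smallest leaf of the arguments of~$v$.

Suppose that $\kappa(v_k)<\kappa(v_{k+1})$. Then no output of $v_k$ is a leaf of an argument of $v_{k+1}$, so the two vertices can be transposed. The transposition lowers the key of the $k$th vertex, so the monomial is not normal. Hence $\kappa$ strictly decreases along a normal monomial.

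Suppose that two normal orders of the level vertices of one graph agree in the first $k-1$ places, and let $v$ and $v'$ be their $k$th vertices. The leaves of the arguments of both are active at step $k$, so $\kappa(v)$ and $\kappa(v')$ are the same for the two orders. The first order gives $\kappa(v')\le\kappa(v)$, and the second gives the opposite inequality. So $v=v'$. Thus each graph underlies at most one normal monomial, and Proposition~\ref{basis} applies.
\end{proof}

\subsection{Frobenius algebras}
The PROP $\Frob$ is generated by a commutative associative product $\mu$ and a cocommutative coassociative coproduct $\Delta$, subject to
$$
\Delta\mu=(\mu\otimes\id)(\id\otimes\Delta)=(\id\otimes\mu)(\Delta\otimes\id).
$$
We take $\Xt=\varnothing$ and use the strict DF system with $\mu<\Delta$. Let $\calM$ be the ideal of Proposition~\ref{lift}. Let $\calG$ consist of the marked elements $\alpha-\beta\in\calM$, where $\beta\prec\alpha$ are monomials of weight at most three without free wires. Up to relabelling, this set is finite.

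\begin{proposition}
The set $\calG$ is a Gr\"obner basis of $\calM$.
\end{proposition}

\begin{proof}
Consider a normal monomial. Regard a segment of at most three consecutive vertices as a monomial without free wires, marked as in Remark~\ref{shuffle}. No such segment can be replaced by a smaller one that is equal to it in $\Frob$. This has the following consequences, in which \emph{joined} means joined by a wire.
\begin{itemize}
\item[(a)] The first input of each $\mu$ is smaller than its second input. The first output of each $\Delta$ is used before its second output.
\item[(b)] For consecutive vertices $v,w$, the first input of $v$ is the smallest input of the segment $v,w$. Indeed, the interchange, commutativity, associativity and Frobenius relations let us put any input of the segment in that position.
\item[(c)] If two consecutive vertices $\mu$ are joined, the first takes the two smallest inputs of the segment.
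\item[(d)] If $\Delta$ is joined to the next vertex and that vertex is $\mu$, then they are joined by both wires. Otherwise the segment equals $\Delta\mu$, which is smaller.
\item[(e)] If two consecutive vertices $v,w$ labelled $\Delta$ are joined, then the second output of $w$ is used before the second output of~$v$. Indeed, by (a), $w$ takes the first output of $v$, so both outputs of $w$ precede the second output of $v$ as active leaves. Moreover, the segment is invariant in $\Frob$ under all permutations of its outputs.
\item[(f)] There is no segment with successive labels $\Delta,\mu,\mu$ or $\Delta,\Delta,\mu$ in which each vertex is joined to the previous one. By (d), such a segment is $\mu(\mu\Delta\otimes\id)$ or $(\mu\Delta\otimes\id)\Delta$, up to permutations. These are equal to $\mu\Delta\mu$ and $\Delta\mu\Delta$, which are smaller at the first and at the second vertex, respectively.
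\end{itemize}

Split the monomial into \emph{runs}, that is, maximal segments in which each vertex is joined to the previous one. By (a) and (b), the first input of each vertex of a run, other than its first vertex, is the first output of the previous vertex. By (d) and (f), a run consists of $p$ products, then $g$ copies of $\mu\Delta$, and then $q$ coproducts, for some $p,g,q\ge0$.

Let $z$ be an output of the last vertex of a run. By (b), all inputs of the next vertex are larger than~$z$. If all inputs of a vertex are larger than $z$, then so are its outputs and, by (b), all inputs of the vertex after it. So no vertex uses $z$, and $z$ is an output of the monomial. By (e), the remaining outputs of the run are used later than $z$, so they too are outputs of the monomial. Hence the runs are exactly the connected components other than free wires.

By (a) and (c), a run takes its inputs in increasing order. By (a) and (e), the order of its outputs is determined as well. By (b), the runs occur in the order of their smallest inputs. So a normal monomial is determined by the partition of its legs into connected components together with the weight of each component. These data are preserved by the defining relations in every context. The normal monomials are therefore linearly independent in $\Frob$, and Proposition~\ref{basis} applies.
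\end{proof}

The normal monomials are the classical normal forms of two-dimensional cobordisms~\cite{Abrams}. The proposition shows that, in every genus, they are reached by finitely many rules, applied in any order.

\subsection{Distant critical pairs}
The assumption on twisted elements in Proposition~\ref{finite} cannot be omitted.

\begin{example}
Let the characteristic of $\kk$ be different from~$2$. Take three generators: a unary operation $x$, an operation $\nu$ with three inputs and one output, and an operation $\delta$ with one input and three outputs. Require $\nu$ to be symmetric in its last two inputs and $\delta$ to be skew-symmetric in its last two outputs. We use the strict DF system with $\Xt=\varnothing$. Put
$$\gamma_k=\nu\,(x^k\otimes\id\otimes\id)\,\delta,$$
and let $\gamma_k'$ be the same monomial with the two parallel wires crossed. Then $\gamma_k\prec\gamma_k'$. The two relations have the multiples $\gamma_k'-\gamma_k$ and $\gamma_k'+\gamma_k$, which form an essential pair. Its $S$-polynomial is $-2\gamma_k$, and $\gamma_k$ is normal with respect to the two relations and the interchange relations. So for every $k$ there is an $S$-polynomial that does not reduce to zero, although the two divisors are separated by $k$ vertices.
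\end{example}

\section{Graphs without levels}\label{nolevels}

In this section, monomials and contexts are graphs with no order on their vertices. If $X$ contains a constant $u$, there is no admissible system at all, because the context $\square\circ(u\otimes u)$ sends the identity and the transposition to the same graph. There is also an obstruction that involves neither constants nor symmetries of generators.

\begin{theorem}\label{nogo}
Let $X$ consist of a product $\mu$ with two inputs and a coproduct $\Delta$ with two outputs. There is no family of total orderings of the connected graphs with $n$ inputs and $m$ outputs, for $m,n\ge1$, such that
\begin{itemize}
\item[(a)] every connected context becomes strictly increasing after a suitable renumbering of the inputs and outputs of its hole;
\item[(b)] the ordering of trees built from $\mu$ is preserved by the shuffle compositions of \cite{DK}, and the same holds for trees built from $\Delta$ after reversing all wires.
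\end{itemize}
\end{theorem}

\begin{proof}
Put $T=(\Delta\otimes\Delta)\Delta$ and $B=\mu(\mu\otimes\mu)$. Label the outputs of $T$ and the inputs of $B$ by $L=(\mathbb Z/2)^2$. Here $(s,r)$ is leg $r$ of the vertex attached to leg $s$ of the root, and we call $s$ its \emph{side}. For a permutation $\sigma$ of $L$, let $\Gamma_\sigma=B\sigma T$ be the graph in which output $\ell$ of $T$ is joined to input $\sigma(\ell)$ of~$B$. Let $\theta(s,r)=(s+1,r)$.

By (a), the context $\square\circ T$ is strictly increasing for some numbering of~$L$. Let $p\in L$ receive the number~$1$. The trees $B\sigma$ and $B\theta\sigma$ differ by the exchange of the two subtrees at the root. They are obtained from $\mu(a_1,a_2)$ and $\mu(a_2,a_1)$ by the same shuffle compositions, which substitute the subtree containing $p$ for~$a_1$. By (b), there is $\varepsilon\in\mathbb Z/2$ such that, for all $\sigma$,
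$$
\Gamma_\sigma<\Gamma_{\theta\sigma}\quad\Longleftrightarrow\quad\sigma(p)\text{ has side }\varepsilon .
$$
The same argument for the context $B\circ\square$ gives $q\in L$ and $\eta\in\mathbb Z/2$ such that, for all $\sigma$,
$$
\Gamma_\sigma<\Gamma_{\sigma\theta}\quad\Longleftrightarrow\quad\sigma^{-1}(q)\text{ has side }\eta .
$$

Write $p=(s_p,r_p)$ and $q=(s_q,r_q)$. For $c_0,c_1,d\in\mathbb Z/2$, the permutation $\sigma(s,r)=(s+c_r,r+d)$ commutes with~$\theta$, so the two inequalities above are the same inequality. The side of $\sigma(p)$ is $s_p+c_{r_p}$, and the side of $\sigma^{-1}(q)$ is $s_q+c_{r_q+d}$. Choose $d$ with $r_q+d\ne r_p$. We can then choose $c_0$ and $c_1$ so that the first side equals $\varepsilon$ and the second differs from~$\eta$. This is a contradiction.
\end{proof}

\section{Further directions}\label{further}

Theorem~\ref{nogo} rules out the direct generalisation of shuffle operads, but we have not excluded every ordering of graphs without levels. Suppose that all generators have both inputs and outputs. We do not know whether assumption (b) can be removed from that theorem, nor whether graphs without levels always carry a non-strict admissible system.

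When twisted elements are present, Theorem~\ref{diamond} may involve infinitely many reductions. The algorithm then still converges, but it need not be able to certify that it has finished. For $\Frob$ we avoided this by describing the normal monomials directly. It would be useful to have a finite sufficient test for distant critical pairs that covers such examples.

\end{document}
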